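\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SF}{\mathbb S}
\newcommand{\So}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[$*$-Logarithm via Vi\`ete's product]{$*$-Logarithm for Slice Regular Functions via Vi\`ete's Product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30G35; secondary 33B10, 40A20}
\keywords{Slice regular functions, $*$-exponential, $*$-logarithm, Vi\`ete's product.}

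\begin{abstract}
We give a short proof of the theorem of Altavilla and de Fabritiis on the solvability of $\exp_*(f)=g$ when the vector part $g_v$ of the slice regular function $g$ has non-real isolated zeroes. The solution is written on the whole domain at once, as the quotient of $g_v$ by Vi\`ete's product of half-angle cosines. Only holomorphic square roots and Vitali's theorem are needed to construct it. The proof works on every slice contractible domain and shows that the finiteness and convexity hypotheses of the original statement are unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{exp}
\exp_*(f)=g,
\end{equation}
where $g=g_0+g_v$ is a given slice regular function on a circular domain $\Omega$ of the quaternions $\HH$. Its slice regular solutions are the \emph{$*$-logarithms} of $g$. We work in the class $\So^1(\Omega)$ of functions normalized by $g^s\equiv1$; the notation is recalled in Section~\ref{preliminaries}.

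The operator $\exp_*$ is due to Colombo, Sabadini and Struppa~\cite{CSS}, and its main properties are established in~\cite{AdF-exp}. Equation~\eqref{exp} was investigated independently by Altavilla and de Fabritiis~\cite{AdF} and by Gentili, Prezelj and Vlacci~\cite{GPV}. Both papers found that the non-real isolated zeroes of $g_v$ can prevent the existence of a solution, even on a ball. The main result of~\cite{AdF} (Theorem~1.6 in the arXiv version, Theorem~6.19 in the journal) is the following.

\begin{theorem}[Altavilla--de Fabritiis]\label{original}
Let $\Omega$ be the unit ball $\mathbb B$, the space $\HH$ or the solid torus $\mathbb D$, and let $g\in\So^1(\Omega)$. Suppose that
\begin{itemize}
\item the non-real isolated zeroes of $g_v$ form a finite set $\{q_1,\dots,q_N\}$, on which $g_0=1$;
\item one connected component $\mathcal U$ of $\Omega\setminus g_0^{-1}((-\infty,-1])$ contains all the spheres $\SF_{q_\ell}$;
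\item $\mathcal U\cap\C_I^+$ is convex for some $I\in\SF$, and $\mathcal U$ meets $\R$ if $\Omega$ does.
\end{itemize}
Then $g$ has a $*$-logarithm on $\Omega$.
\end{theorem}

As in the proofs of~\cite{AdF}, isolated zeroes are counted after spherical factors have been divided out (Definition~\ref{isolated}). Example~\ref{hidden} shows that the statement has to be read in this way.

The proof in~\cite{AdF} builds one $*$-logarithm on $\mathcal U$, by inverting the entire function $\cos\sqrt q$, and two more on slit subdomains of $\Omega$, by factorizing $g_v$ and solving a cosine-sine system. It then matches the three by means of a classification of all the $*$-logarithms of a function. Convexity and finiteness serve to control the overlaps. The closest other results we know are those of~\cite{GPV}, which treat the case $\mathcal U=\Omega$ and the case of a single zero on a domain without real points, and those of Altavilla and Mongodi~\cite{AM-roots,AM-exp}, who construct $*$-roots and $*$-logarithms by covering space theory when $g_v$ never vanishes. These do not contain Theorem~\ref{original}.

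Our proof involves no slits, gluing or uniqueness theory, and uses no result of the papers just quoted. Formally, if $g_0=\cos\theta$, then the logarithm of $g$ is $(\theta/\sin\theta)\,g_v$; this is the expression behind the local solutions in~\cite{AdF,GPV}. The angle $\theta$ is multivalued, but it can be eliminated by the formula of Vi\`ete and Euler
\[
\frac{\sin\theta}{\theta}=\cos\frac\theta2\,\cos\frac\theta4\,\cos\frac\theta8\cdots,
\]
in which each factor is obtained from the previous one by a square root. Computing logarithms by repeated square roots goes back to Briggs and is standard for matrices~\cite{CHKL}, as is the half-angle recursion for the inverse cosine~\cite{AH}. What we add is that, under the hypothesis on $\mathcal U$, all these square roots exist globally, and that Vitali's theorem carries their convergence from $\mathcal U$ to the whole domain.

The paper is organized as follows. Section~\ref{preliminaries} translates the problem into one complex variable. Section~\ref{half-angle} constructs the factors of the product and proves its convergence. Section~\ref{existence} contains two examples on the role of the hypotheses, preceded by the proof of the next statement, of which Theorem~\ref{original} is a special case.

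\begin{theorem}\label{main}
Let $\Omega$ be slice contractible and $g\in\So^1(\Omega)$. Suppose that some connected component $\mathcal U$ of $\Omega\setminus g_0^{-1}((-\infty,-1])$ contains all the non-real isolated zeroes of $g_v$. Then $g$ has a $*$-logarithm $f$ on $\Omega$, with $f_0\equiv0$.
\end{theorem}

\section{Preliminary results}\label{preliminaries}

Let $\SF=\{I\in\HH\mid I^2=-1\}$ and $\C_I^+=\{x+Iy\mid x\in\R,\ y\ge0\}$. We write $\imath$ for the imaginary unit of $\C$. For $z=x+\imath y$ we set $\SF_z=\{x+Iy\mid I\in\SF\}$, and $\SF_q$ denotes the set of this form which contains $q\in\HH$. A domain $\Omega\subset\HH$ is \emph{circular} if it is a union of such sets. It is then called \emph{slice} if it meets $\R$ and \emph{product} otherwise. We attach to it the planar domain
\[
D=\begin{cases}
\{z\in\C\mid \SF_z\subset\Omega\}&\text{if $\Omega$ is slice},\\
\{z\in\C\mid \SF_z\subset\Omega,\ \im z>0\}&\text{if $\Omega$ is product},
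\end{cases}
\]
and call $\Omega$ \emph{slice contractible} if $D$ is simply connected. The domains $\mathbb B$, $\HH$ and $\mathbb D$ correspond to $D=\{|z|<1\}$, $D=\C$ and $D=\{|z-2\imath|<1\}$, so they are slice contractible.

We use the definition of slice regularity by stem functions~\cite{GP}. Let $\HH_\C=\HH\oplus\imath\HH$ be the complexified algebra, in which $\imath$ is central. A \emph{stem function} will be a holomorphic map
\[
F\colon D\to\HH_\C\qquad\text{with}\qquad F(D\cap\R)\subset\HH .
\]
By the reflection principle, this condition is the usual symmetry $F(\bar z)=\overline{F(z)}$ if $\Omega$ is slice. If $\Omega$ is product it is void, and the symmetry just defines $F$ on the mirror image of $D$. The \emph{slice regular} functions on $\Omega$ are those induced by stem functions through the rule
\[
f(x+Iy)=A+IB,\qquad\text{where } F(x+\imath y)=A+\imath B,\quad A,B\in\HH .
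\]
The $*$-product is induced by the pointwise product of stem functions. Hence $\exp_*(f)=\sum_n f^{*n}/n!$ is induced by $e^F$.

Write $F=F_0+F_v$ and $F_v=F_1i+F_2j+F_3k$, with $F_0,\dots,F_3$ complex valued, and note that $F_v^2=-(F_1^2+F_2^2+F_3^2)$ is complex valued too. The \emph{real part} $f_0$, the \emph{vector part} $f_v$ and the \emph{symmetrized function} $f^s$ are induced by $F_0$, $F_v$ and $F_0^2-F_v^2$. Splitting the exponential series into even and odd terms gives
\begin{equation}\label{euler}
e^X=\cos\theta+\frac{\sin\theta}{\theta}\,X\qquad\text{if } X\in\HH_\C,\ \theta\in\C,\ X^2=-\theta^2,
\end{equation}
where $\sin\theta/\theta$ means $1$ at $\theta=0$.

From now on $g\in\So^1(\Omega)$ has stem function $G=c+V$, where $c=G_0$ and $V=G_v$. The condition $g^s\equiv1$ reads
\begin{equation}\label{norm}
V^2=c^2-1 .
\end{equation}
At real points $c$ is real and $V^2\le0$, so $c(D\cap\R)\subset[-1,1]$. We denote by $\ord_z$ the order of vanishing at $z$; thus $\ord_zV$ is the least of the orders of the three components of $V$.

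\begin{definition}\label{isolated}
Suppose $V^2\not\equiv0$. Let $z=x+\imath y\in D\setminus\R$ and $m=\ord_zV\ge0$. Then $g_v(q)=((q-x)^2+y^2)^m\,w(q)$, where $w$ is slice regular and does not vanish identically on $\SF_z$. A zero of $w$ on $\SF_z$ is called a \emph{non-real isolated zero} of $g_v$. If $V^2\equiv0$, we say that there are none.
\end{definition}

This agrees with~\cite[Section~6]{AdF}, where having no non-real isolated zeroes means that $g_v$, deprived of its real and spherical factors, never vanishes.

\begin{lemma}\label{order}
Suppose $V^2\not\equiv0$. If $z\in D$ and $\SF_z$ contains no non-real isolated zero of $g_v$, then $\ord_z(1-c^2)=2\ord_zV$.
\end{lemma}

\begin{proof}
By~\eqref{norm} we must show that the first non-zero Taylor coefficient of $V$ at $z$ has non-zero square. If $z$ is real, this coefficient is a quaternion and the claim is clear. Otherwise it is a non-zero complex multiple of the value $A+\imath B\neq0$ at $z$ of the stem function of $w$. Here $A$ and $B$ are imaginary quaternions, so $(A+\imath B)^2=|B|^2-|A|^2-2\imath\langle A,B\rangle$. If this were zero, then $I=-AB^{-1}$ would belong to $\SF$, and $w(x+Iy)=A+IB=0$, against the hypothesis.
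\end{proof}

Besides the identity theorem, we use three textbook facts on holomorphic functions on a planar domain (see e.g.~\cite{Remmert}).
\begin{itemize}
\item \emph{Square roots.} On a simply connected domain, a function $h\not\equiv0$ whose zeroes all have even order is the square of a holomorphic function.
\item \emph{Vitali's theorem.} A locally uniformly bounded sequence which converges pointwise on a non-empty open subset converges locally uniformly on the whole domain.
\item \emph{Products.} If $\sum_n\sup_K|1-h_n|<\infty$ for every compact set $K$, then $\prod_nh_n$ converges locally uniformly, and its order at each point is the sum of the orders of the factors.
\end{itemize}

\section{Behavior of the half-angle sequence}\label{half-angle}

\begin{assumption}\label{standing}
In this section $\Omega$, $g$ and $\mathcal U$ are as in Theorem~\ref{main}, and $c^2\not\equiv1$.
\end{assumption}

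The set $g_0^{-1}((-\infty,-1])$ is the union of the $\SF_z$ with $c(z)\in(-\infty,-1]$. Since each $\SF_z$ is connected, $\mathcal U$ is circular. Therefore $U=\{z\in D\mid\SF_z\subset\mathcal U\}$ is a non-empty open set on which $c$ omits $(-\infty,-1]$, and Lemma~\ref{order} gives
\begin{equation}\label{even}
\ord_z(1-c^2)=2\ord_zV\qquad\text{for all } z\in D\setminus U .
\end{equation}
The set $U^+=U\cap\{\im z\ge0\}$ is connected, being the image of $\mathcal U$ under the continuous map $x+Iy\mapsto x+\imath|y|$. If $\Omega$ is product, then $U=U^+$. If $\Omega$ is slice, then $U$ is the union of $U^+$ and its mirror image.

\begin{lemma}\label{roots}
There are holomorphic functions $c_0=c,c_1,c_2,\dots$ on $D$ which map $D\cap\R$ into $[-1,1]$ and satisfy, for all $n\ge1$,
\begin{equation}\label{recursion}
2c_n^2=1+c_{n-1}\quad\text{on } D,\qquad\qquad \re c_n>0\quad\text{on } U .
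\end{equation}
Moreover, for all $n\ge0$,
\begin{equation}\label{telescope}
1-c^2=4^n(c_1\cdots c_n)^2(1-c_n)(1+c_n).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $c_0,\dots,c_n$ have been constructed. The recursion gives $1-c_{k-1}^2=4c_k^2(1-c_k^2)$ for $1\le k\le n$, and hence~\eqref{telescope}. In particular $1+c_n\not\equiv0$.

On $U$ the function $c_n$ omits $(-\infty,-1]$, so every zero $z$ of $1+c_n$ lies outside $U$. At such a point $1-c^2$ has even order by~\eqref{even}, and $1-c_n(z)=2$. By~\eqref{telescope}, $1+c_n$ has even order at $z$. As $D$ is simply connected, $(1+c_n)/2$ has a holomorphic square root $c_{n+1}$. On $D\cap\R$ we have $c_{n+1}^2\in[0,1]$, and thus $c_{n+1}\in[-1,1]$.

On $U$ the function $c_{n+1}^2$ omits $(-\infty,0]$, so $\re c_{n+1}$ has no zeroes there. We choose the sign of $c_{n+1}$ so that $\re c_{n+1}>0$ on the connected set $U^+$. If $\Omega$ is slice, then $c_{n+1}(\bar z)=\overline{c_{n+1}(z)}$, because $c_{n+1}$ is real on $D\cap\R$. So in both cases the inequality holds on all of $U$.
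\end{proof}

\begin{lemma}\label{convergence}
For every compact set $K\subset D$ we have $\sum_n\sup_K|1-c_n|<\infty$.
\end{lemma}

\begin{proof}
The recursion can be written as $1-c_{n-1}=2(1+c_n)(1-c_n)$. Therefore
\begin{equation}\label{contraction}
|1-c_n|\le\tfrac12\,|1-c_{n-1}|\qquad\text{wherever } \re c_n>0 .
\end{equation}
In particular $c_n\to1$ on $U$. The recursion also gives $|c_n|\le\max\{1,|c|\}$ on $D$, by induction. By Vitali's theorem and the identity theorem, $c_n\to1$ locally uniformly on $D$. Hence $\re c_n>0$ on $K$ for all large $n$, and~\eqref{contraction} shows that $\sup_K|1-c_n|$ eventually decreases geometrically.
\end{proof}

\section{Existence of the $*$-logarithm}\label{existence}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{original}]
It is enough to prove Theorem~\ref{main}, that is, to find a stem function $F=F_v$ with $e^F=c+V$. If $c^2\equiv1$, then $c\equiv1$ because $\mathcal U$ is not empty. In this case $V^2\equiv0$ and $F=V$ is a solution. Otherwise Assumption~\ref{standing} holds, and we set
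\begin{equation}\label{formula}
P=\prod_{n=1}^\infty c_n,\qquad\qquad F=\frac VP .
\end{equation}

We first check that $F$ is a stem function. By Lemma~\ref{convergence}, $P$ is holomorphic on $D$, and for each $z$ we have $\ord_zP=\ord_z(c_1\cdots c_n)$ when $n$ is large. Thus $P$ has no zeroes in $U$, while for $z\in D\setminus U$ formulas~\eqref{telescope} and~\eqref{even} give
\[
2\ord_zP\le\ord_z(1-c^2)=2\ord_zV .
\]
So $F$ is holomorphic on $D$. Since $P$ is real on $D\cap\R$, we also have $F(D\cap\R)\subset\HH$.

Now fix a point $z\in U$. As $c(z)\notin(-\infty,-1]$, there is $\theta\in\C$ with $c(z)=\cos\theta$ and $|\re\theta|<\pi$. For $n\ge1$ the number $\cos(\theta/2^n)$ has positive real part, so~\eqref{recursion} gives $c_n(z)=\cos(\theta/2^n)$ by induction. Letting $n\to\infty$ in $\sin\theta=2^n\sin(\theta/2^n)\,c_1(z)\cdots c_n(z)$, we obtain Vi\`ete's formula $P(z)=\sin\theta/\theta$, which holds trivially if $\theta=0$. By~\eqref{norm}, $F(z)^2=-\sin^2\theta/P(z)^2=-\theta^2$, and~\eqref{euler} yields
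\[
e^{F(z)}=\cos\theta+P(z)F(z)=c(z)+V(z).
\]
The holomorphic maps $e^F$ and $c+V$ agree on the non-empty open set $U$, and hence on $D$.
\end{proof}

\begin{remark}
If $g_v$ has no non-real isolated zeroes, any component can serve as $\mathcal U$. There is no component at all only when $c$ is a constant in $(-\infty,-1]$, and a $*$-logarithm exists in that case too. Indeed, if $\Omega$ is slice, then $g\equiv-1=\exp_*(\pi i)$. If $\Omega$ is product, we apply Theorem~\ref{main} to $-g$ and add $\pi\imath$ to the resulting stem function.
\end{remark}

We end with two examples on $\Omega=\mathbb D$, which are not needed for the proof. In both of them
\[
G=c+tW,\qquad W=(1+u)\,i+\imath(1-u)\,j,\qquad c^2+4t^2u=1,
\]
where $t$ is an affine coordinate on $D$ and $c,u$ are polynomials in $t$. The map $W$ is nowhere zero and $W^2=-4u$, so $g\in\So^1(\mathbb D)$. Suppose that $G=e^F=e^{F_0}e^{F_v}$. By~\eqref{euler} and~\eqref{norm} we have $e^{2F_0}=1$, so $\varepsilon=e^{F_0}$ is a constant sign. Again by~\eqref{euler}, $F_v$ is a complex multiple of $W$ wherever $t\neq0$, and hence everywhere by continuity. Consequently
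\begin{equation}\label{necessary}
F_v^2=0\quad\text{and}\quad c=\varepsilon\qquad\text{at every zero of } u .
\end{equation}

The first example shows that in Theorem~\ref{main} it is not enough to ask that $g_0=1$ at the non-real isolated zeroes of $g_v$.

\begin{example}
Take $t=2(z-2\imath)$, $c=2t^2-1$ and $u=1-t^2$. The non-real isolated zeroes of $g_v$ lie over $t=\pm1$, where $c=1$. These two points are separated by $c^{-1}((-\infty,-1])=\{\re t=0\}$. If $G=e^F$, then~\eqref{necessary} shows that $\varepsilon=1$ and that the holomorphic function $h=(e^{F_v/2})_0$ equals $1$ at both points. But $2h^2=1+c=2t^2$, so $h\equiv t$ or $h\equiv-t$. Hence $g$ has no $*$-logarithm.
\end{example}

The second one shows that Theorem~\ref{original} would be false if one counted only the topologically isolated zeroes of $g_v$, that is, those with $m=0$ in Definition~\ref{isolated}.

\begin{example}\label{hidden}
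Take $t=z-2\imath+\frac12$, $c=2t^3-1$ and $u=t(1-t^3)$. In $D=\{|t-\frac12|<1\}$ the function $V^2=-4t^3(1-t^3)$ vanishes only at $t=0$ and $t=1$. Over $t=0$ the function $g_v$ vanishes on the whole sphere. Over $t=1$ it has a single zero, at which $g_0=1$. The component of $D\setminus c^{-1}((-\infty,-1])$ containing $t=1$ is the convex set $D\cap\{t\neq0,\ |\arg t|<\pi/3\}$. However, $u$ vanishes both at $t=0$, where $c=-1$, and at $t=1$, where $c=1$. By~\eqref{necessary}, $g$ has no $*$-logarithm. In the sense of Definition~\ref{isolated}, the sphere over $t=0$ carries a second non-real isolated zero, which violates the hypotheses.
\end{example}

\end{document}
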